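\documentclass[12pt]{amsart}
\usepackage[paper=a4paper,left=3.0cm,right=3.0cm,top=3.7cm,bottom=3.7cm]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{Open and closing maps to arbitrary shift spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification.} Primary 37B10; Secondary 37B05, 37B20, 37B51.}
\keywords{open, constant-to-one, closing, nonwandering, chain transitive}

\begin{abstract}
Jung proved that if a code to an irreducible sofic shift has two of the properties open, constant-to-one and right closing, then it has all three. We find all the ranges for which this is true: they are the nonwandering shift spaces which are not a disjoint union of two subshifts. We solve the same problem for homeomorphisms of compact metric spaces. For codes to mixing multidimensional shifts, we determine exactly which sets of closing directions suffice.
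\end{abstract}
\maketitle

\section{Introduction and Preliminaries}

A sliding block code can resemble a covering map in three ways: it can be open, it can have fibers of constant size, and it can keep asymptotic points apart. Hedlund \cite{Hed} related the first two properties for endomorphisms of full shifts. Nasu \cite{Nas} proved that open, constant-to-one and bi-closing are equivalent for finite-to-one factor codes between irreducible shifts of finite type. For sofic shifts one property is no longer enough, but Jung \cite[Theorem 1.1]{Jun} showed that two are, and that closing on one side suffices, provided the range is irreducible and sofic. For other irreducible ranges he had to assume closing on both sides \cite[Theorem 4.4]{Jun}.

In this paper we replace Jung's hypothesis on the range by a necessary and sufficient one. Call a shift space \emph{indecomposable} if it is not a disjoint union of two nonempty subshifts.

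\begin{thm}\label{thm:main}
Let $Y$ be a shift space, and consider the following conditions on a code $\phi$ from a shift space $X$ to $Y$:
\begin{enumerate}
\item $\phi$ is open.
\item $\phi$ is constant-to-one.
\item $\phi$ is right closing (or left closing).
\end{enumerate}
Any two of them imply the third, for all $X$ and $\phi$, if and only if $Y$ is nonwandering and indecomposable. More precisely, {\rm(1)} and {\rm(2)} always imply {\rm(3)}, and
\begin{enumerate}
\item[(a)] {\rm(1)} and {\rm(3)} imply {\rm(2)} for all $X$ and $\phi$ if and only if $Y$ is chain transitive;
\item[(b)] {\rm(2)} and {\rm(3)} imply {\rm(1)} for all $X$ and $\phi$ if and only if $Y$ is nonwandering.
\end{enumerate}
For arbitrary $Y$, if two of the conditions hold and $Y$ is nonwandering, sofic, or of finite type, then $X$ has the same property.
\end{thm}

The class of ranges obtained contains every irreducible shift space. It also contains reducible ones, such as the sofic shift $\{0,1\}^\Z\cup\{0,2\}^\Z$. We deduce Theorem \ref{thm:main} from a characterization valid for all homeomorphisms of compact metric spaces (see Theorem \ref{thm:general}). We also treat $\Z^r$-shifts, where a code may be closing in some directions and not in others. For mixing ranges, closing in a set $D$ of directions can take the place of (3) exactly when the origin is outside the convex hull of the remaining directions (see Theorem \ref{thm:multi}).

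That (1) and (2) imply (3) is \cite[Proposition 2.9]{Jun}. The closest later work known to us is that of Jangjooye Shaldehi \cite{JS}, based on the bi-closing words of Blanchard \cite{Bla}. It is stated there that a closing open code to an irreducible shift space has a bi-closing word, and that a closing code with such a word is constant-to-one. The implication in (a) for irreducible $Y$ should therefore be credited to \cite{JS}. Our contribution is the exact class of ranges for each implication, together with the non-symbolic and multidimensional theorems. The last assertion of Theorem \ref{thm:main} was known for irreducible sofic ranges \cite[Theorem 1.1 and Corollary 4.3]{Jun}; see \cite{BH, AJ} for related results on extensions of irreducible shifts of finite type.

Our proofs use no covers or entropy. We count the points of a fiber which are a fixed distance apart. For a right closing map this count cannot increase along orbits, and recurrence in the range forces it to be constant.

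We refer to \cite{LM} for symbolic dynamics. A \emph{system} $(X,T)$ is a nonempty compact metric space with a homeomorphism. Metrics are denoted by $\rho$. A \emph{homomorphism} $\phi:(X,T)\to(Y,S)$ is a continuous map with $\phi T=S\phi$; it need not be onto. Shift spaces are systems under the shift map $\sigma$, homomorphisms between them are \emph{codes}, and $\B_n(X)$ is the set of words of length $n$ in $X$. A homomorphism is \emph{constant-to-one} if for some finite $d$ it is $d$-to-$1$, meaning that every point of $Y$ has exactly $d$ preimages. We write
\[ R_\phi=\{(x,x')\in X\times X:\phi(x)=\phi(x')\}. \]

We call $\phi$ \emph{right closing} if there is $c>0$ such that
\begin{equation}\label{eq:closing}
(x,x')\in R_\phi \ \text{ and }\ \rho(T^{-n}x,T^{-n}x')\le c \text{ for all } n\ge0
\quad\Longrightarrow\quad x=x'.
\end{equation}
By compactness, this does not depend on the metric. If $X$ is expansive, in particular if it is a shift space, then it is the usual condition that $\phi$ identifies no two distinct left asymptotic points. Indeed, \eqref{eq:closing} always excludes such pairs. Conversely, two backward orbits which stay within an expansivity constant are asymptotic, since every limit pair of them stays that close at all times. \emph{Left closing} is defined with $T^{-1}$ in place of $T$. We say that $\phi$ has \emph{separated fibers} if the distances between distinct points with the same image are bounded away from $0$. Such a map is both right and left closing.

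Let $(Y,S)$ be a system. A set $Z\subset Y$ is \emph{invariant} if $SZ=Z$, and $Y$ is \emph{indecomposable} if its only invariant clopen sets are $\emptyset$ and $Y$. For $y\in Y$, let $\alpha(y)$ be the set of limit points of $S^{-n}y$ as $n\to\infty$. The system is \emph{nonwandering} if each nonempty open $V$ meets $S^nV$ for some $n\geq1$. In that case the points with $y\in\alpha(y)$ are dense, by Baire's theorem applied to the dense open sets $\bigcup_{n\ge1}\{y:\rho(S^{-n}y,y)<1/k\}$. Thus a shift space is nonwandering exactly when each of its words $u$ extends to a word $uwu$.

An \emph{$\eta$-chain} is a sequence $y_0,\dots,y_n$, $n\ge1$, with $\rho(Sy_i,y_{i+1})<\eta$ for all $i<n$. The system is \emph{chain transitive} if for every $\eta>0$ there is an $\eta$-chain from any point to any point. A \emph{trap} is a closed set $K$ with $\emptyset\ne K\ne Y$ and $SK\subset\Int K$. A closed invariant set $Z$ is \emph{isolated} if some compact subset of $Y\setminus Z$ meets every orbit in $Y\setminus Z$. We shall need the following weakening of the nonwandering property:
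\begin{enumerate}
\item[(N)] The only isolated closed invariant set containing $\alpha(y)$ for all $y\in Y$ is $Y$ itself.
\end{enumerate}
The first two parts of the next lemma are standard facts of Conley's theory \cite{Con}.

\begin{lem}\label{lem:rec}
Let $(Y,S)$ be a system.
\begin{enumerate}
\item $Y$ is chain transitive if and only if it has no trap.
\item If $Y$ is nonwandering, then it is chain transitive if and only if it is indecomposable.
\item If $Y$ is nonwandering, then it satisfies {\rm(N)}. The converse holds for shift spaces.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For small $\eta$, no $\eta$-chain leaves a given trap. Conversely, the set $O$ of endpoints of $\eta$-chains from a point $y$ is open and nonempty, and $S\overline O\subset O$. If $O\ne Y$, then $\overline O\neq Y$ because $S$ is onto, so $\overline O$ is a trap.

(2) A nonempty proper invariant clopen set is a trap. Conversely, let $K$ be a trap. The open set $V=\Int K\setminus SK$ has $S^nV\subset SK$ for all $n\ge1$, so it is empty. Hence $SK=\Int K$ is clopen. Then $K$ is clopen too, and $K=\Int K=SK$.

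(3) The first claim follows from the density of the points with $y\in\alpha(y)$. Suppose that a word $u$ of a shift space $Y$ extends to no word $uwu$. Then $u$ occurs only finitely often in each point. So the proper subshift $Z$ of points in which $u$ does not occur contains every $\alpha(y)$. The cylinder of $u$ meets every orbit outside $Z$, so $Z$ is isolated and (N) fails.
\end{proof}

\section{Properties of closing maps}\label{sec:closing}

In this section we prove the two positive implications. Throughout, $\phi:(X,T)\to(Y,S)$ is a homomorphism of systems. We begin with a familiar topological fact; for codes, see \cite[Lemma 2.6 and Proposition 4.5]{Jun}.

\begin{lem}\label{lem:cover}
A $d$-to-$1$ homomorphism is open if and only if it has separated fibers.
\end{lem}
\begin{proof}
Let $\phi$ be open and $y\in Y$. Choose open neighborhoods $U_1,\dots,U_d$ of the preimages of $y$, at positive distance from one another. Over the open set $\bigcap_i\phi(U_i)$, each fiber has exactly one point in each $U_i$. Finitely many such open sets cover $Y$, so the fibers are separated.

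Conversely, suppose the fibers are separated, and let $U$ be open, $x\in U$ and $y^{(k)}\to\phi(x)$. Along a subsequence, the $d$ preimages of $y^{(k)}$ converge to $d$ distinct preimages of $\phi(x)$. One of the limits must be $x$, so $y^{(k)}\in\phi(U)$ for infinitely many $k$. As the sequence was arbitrary, $\phi(U)$ is a neighborhood of $\phi(x)$.
\end{proof}

Next we adapt the metric to $\phi$, as is commonly done for expansive maps.

\begin{lem}\label{lem:metric}
If $\phi$ is right closing, then there are a compatible metric $\rho$ on $X$ and an $\epsilon>0$ such that the following hold for $(x,x')\in R_\phi$.
\begin{enumerate}
\item If $\rho(x,x')\le\epsilon$, then $\rho(Tx,Tx')<\epsilon$.
\item If $x\ne x'$, then $\rho(T^{-n}x,T^{-n}x')>\epsilon$ for all large $n$.
\end{enumerate}
\end{lem}
\begin{proof}
Let \eqref{eq:closing} hold for a metric $\rho_0$ and a constant $c$. The compact sets
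\[ E_m=\{(x,x')\in R_\phi:\rho_0(T^{-n}x,T^{-n}x')\le c\text{ for }0\le n\le m\} \]
decrease to the diagonal. So there is $m\ge1$ with $\rho_0(Tx,Tx')\le c/4$ on $E_m$. Put $\lambda=2^{-1/m}$, $\epsilon=c/2$ and
\[ \rho(x,x')=\max_{0\le n\le m}\lambda^n\rho_0(T^{-n}x,T^{-n}x'). \]
If $(x,x')\in R_\phi$ and $\rho(x,x')\le\epsilon$, then $(x,x')\in E_m$, and hence
\[ \rho(Tx,Tx')\le\max\{\rho_0(Tx,Tx'),\lambda\rho(x,x')\}\le\max\{c/4,\lambda\epsilon\}<\epsilon. \]
This proves (1). If $\rho(T^{-n}x,T^{-n}x')\le\epsilon$ for infinitely many $n\geq0$, then by (1) it holds for all $n\ge0$. Since $\rho_0\le\rho$, we get $x=x'$ from \eqref{eq:closing}.
\end{proof}

For a right closing $\phi$, fix such $\rho$ and $\epsilon$. Let $s(y)$ be the largest size of a subset of $\phi^{-1}(y)$ whose points are at mutual distances $\ge\epsilon$. Define $s^\circ(y)$ in the same way with distances $>\epsilon$. Both functions are bounded, since $X$ is compact. The proof of (2) below is a fiberwise form of the argument that a space with a positively expansive homeomorphism is finite \cite{CK}.

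\begin{lem}\label{lem:count}
Let $\phi$ be right closing and $y\in Y$.
\begin{enumerate}
\item $s(Sy)\le s^\circ(y)\le s(y)$.
\item $\phi^{-1}(y)$ is finite, and $s^\circ(S^{-n}y)=s(S^{-n}y)=|\phi^{-1}(y)|$ for all large $n$.
\item $s$ is upper semicontinuous. If $\phi$ is open, then $s^\circ$ is lower semicontinuous.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from Lemma \ref{lem:metric} (1). If $F\subset\phi^{-1}(y)$ is finite, then Lemma \ref{lem:metric} (2) gives $|F|\le s^\circ(S^{-n}y)$ for all large $n$. Hence the fiber is finite. Taking $F=\phi^{-1}(y)$ gives (2), because all fibers along an orbit have the same size.

A limit of $k$-tuples with mutual distances $\ge\epsilon$ is again such a tuple, so $\{s\ge k\}$ is closed. If $s^\circ(y)\ge k$, then $k$ preimages of $y$ have open neighborhoods $U_1,\dots,U_k$ at mutual distances $>\epsilon$. We have $s^\circ\ge k$ on $\bigcap_i\phi(U_i)$, which is a neighborhood of $y$ when $\phi$ is open.
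\end{proof}

\begin{prop}\label{prop:open}
If $Y$ is chain transitive and $\phi$ is open and right closing, then $\phi$ is constant-to-one and has separated fibers.
\end{prop}
\begin{proof}
Fix $k$ and let $K=\{s^\circ<k\}$. By Lemma \ref{lem:count}, $K$ is closed, $\{s<k\}$ is open, and
\[ SK\subset\{s<k\}\subset K. \]
Since $Y$ has no trap, $K$ is empty or equal to $Y$. This holds for every $k$, so $s^\circ$ is a constant $d$. By Lemma \ref{lem:count} (2), every fiber has $d$ points. As $s^\circ=d$, these points are at mutual distances $>\epsilon$.
\end{proof}

\begin{prop}\label{prop:cto}
If $Y$ satisfies {\rm(N)} and $\phi$ is constant-to-one and right closing, then $\phi$ is open and has separated fibers.
\end{prop}
\begin{proof}
Let $\phi$ be $d$-to-$1$. Since $s\le d$ and $s$ is upper semicontinuous,
\[ Z=\{y\in Y:s(S^ny)=d\text{ for all }n\in\Z\} \]
is closed and invariant. For each $y\in Y$ we have $s(S^{-n}y)=d$ for all large $n$. So $s=d$ on the invariant set $\alpha(y)$, that is, $\alpha(y)\subset Z$. Also, by Lemma \ref{lem:count} (1), distinct points in a fiber over $Z$ are at distance $>\epsilon$.

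We show that $Z$ is isolated. The set
\[ C=\{\phi(x):(x,x')\in R_\phi,\ \rho(x,x')\ge\epsilon\ge\rho(Tx,Tx')\} \]
is compact. It is disjoint from $Z$, since each fiber over $SC$ contains distinct points at distance $\le\epsilon$. If $y\notin Z$, then some fiber over the orbit of $y$ contains distinct points $x,x'$ with $\rho(x,x')<\epsilon$. By Lemma \ref{lem:metric} (2) there is a least $n\ge1$ with $\rho(T^{-n}x,T^{-n}x')\ge\epsilon$, and then $\phi(T^{-n}x)\in C$. Thus $C$ meets every orbit outside $Z$.

Now (N) gives $Z=Y$. So the fibers are separated, and $\phi$ is open by Lemma \ref{lem:cover}.
\end{proof}

\section{Extension by closing maps}\label{sec:ext}

We first show that the domain inherits properties of the range. The next result needs no recurrence, so it applies even where Propositions \ref{prop:open} and \ref{prop:cto} do not.

\begin{prop}\label{prop:sft}
Let $\phi:X\to Y$ be a right closing code between shift spaces which is open or constant-to-one. If $Y$ is of finite type (sofic, resp.), then so is $X$.
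\end{prop}
\begin{proof}
By compactness there is $N$ such that $x_{[-N,0]}$ and $\phi(x)_{[-N,N]}$ determine $x_1$. Recode $Y$ by the symbols $y_{[i-N,i+N]}$, and $X$ by the symbols $(x_{[i-N,i]},\phi(x)_{[i-N,i+N]})$. Then $\phi$ is a right resolving $1$-block code: if $ab,ac\in\B_2(X)$ and $\phi(b)=\phi(c)$, then $b=c$. For $y\in Y$ put
\[ A(y)=\{x_0:x\in\phi^{-1}(y)\},\qquad A_n(y)=\{x_0:x\in X,\ \phi(x)_{[-n,n]}=y_{[-n,n]}\}. \]
The finite sets $A_n(y)$ decrease to $A(y)$, by compactness. We claim that there is $n\ge1$ such that, for every $y\in Y$,
\begin{equation}\label{eq:A}
A_n(\sigma^iy)=A(\sigma^iy)\quad\text{for all sufficiently negative } i.
\end{equation}

If $\phi$ is open, then the image of each set $\{x:x_0=a\}$ is clopen, so $A_n=A$ for some $n$. Suppose that $\phi$ is $d$-to-$1$. The open sets $\{y:|A_n(y)|\le d\}$ increase to $Y$, so one of them equals $Y$. Two points in a fiber which differ at a coordinate $j$ differ at every $i\le j$, as $\phi$ is right resolving. Hence $|A(\sigma^iy)|=d$ for all sufficiently negative $i$, and \eqref{eq:A} follows.

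Let $\Sigma$ be the shift of finite type whose allowed $(2n+1)$-blocks are those of $X$. Let $\bar\phi$ be the code from $\Sigma$ to a full shift given by the same map on symbols as $\phi$. Suppose $x\in\Sigma$ and $y=\bar\phi(x)\in Y$. Then $x_i\in A_n(\sigma^iy)$ for all $i$. By \eqref{eq:A}, for each sufficiently negative $i$ some point of $\phi^{-1}(y)$ agrees with $x$ at $i$. By the right resolving property it agrees with $x$ on $[i,\infty)$. Since $X$ is closed, $x\in X$. We have shown that
\[ X=\bar\phi^{-1}(Y). \]
So $X$ is of finite type if $Y$ is. If $Y$ is the image of a shift of finite type $\Sigma'$ under a code $\pi$, then $X$ is a factor of the shift of finite type $\{(x,z)\in\Sigma\times\Sigma':\bar\phi(x)=\pi(z)\}$.
\end{proof}

\begin{lem}\label{lem:nw}
Let $\phi:(X,T)\to(Y,S)$ be an open homomorphism with finite fibers. If $Y$ is nonwandering, then so is $X$.
\end{lem}
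\begin{proof}
Otherwise there is a nonempty open $V\subset X$ whose images $T^nV$ are pairwise disjoint. Take $y\in\phi(V)$ with $y\in\alpha(y)$. Then $S^{-n}y\in\phi(V)$ for infinitely many $n$. For each of them $\phi^{-1}(y)$ meets $T^nV$, so this fiber is infinite.
\end{proof}

We now show that the hypotheses of Propositions \ref{prop:open} and \ref{prop:cto} cannot be weakened for any range. Both constructions have two sheets. Let $(Y,S)$ be a system, let $h:Y\to[0,1]$ be continuous, and define $\tau:Y\to[0,1]^\Z$ by
\[ \tau(y)_i=\inf_{n\le i}h(S^ny). \]
Let $\mathbf 0$ be the zero sequence. The set
\[ X_h=\{(y,\mathbf 0):y\in Y\}\cup\{(y,\tau(y)):y\in Y\} \]
is invariant under $S\times\sigma$. Let $\phi_h:X_h\to Y$ be the projection. Suppose that
\begin{enumerate}
\item[(i)] $X_h$ is closed in $Y\times[0,1]^\Z$, and
\item[(ii)] for each $y$, either $\tau(y)=\mathbf 0$ or $\tau(y)_i=1$ for all sufficiently negative $i$.
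\end{enumerate}
Then $X_h$ is a system. The map $\phi_h$ is right closing, since two distinct points in a fiber have backward iterates whose central coordinates in $[0,1]^\Z$ are $0$ and $1$. If $Y$ is expansive, then so is $X_h$: two orbits which stay close enough have the same image, and hence coincide by \eqref{eq:closing}. If $Y$ is a shift space and $h$ takes only the values $0$ and $1$, then $X_h$ is a shift space. In both proofs below, such an $h$ can be chosen when $Y$ is a shift space, because disjoint closed sets are then separated by clopen sets.

\begin{prop}\label{prop:ex1}
If $Y$ is not chain transitive, then for some $h$ the map $\phi_h$ is an open right closing homomorphism which is not constant-to-one.
\end{prop}
\begin{proof}
Let $K$ be a trap. Choose $h$ equal to $0$ on $SK$ and to $1$ outside $\Int K$. If $h(y)<1$, then $y\in K$, and so $h(S^ny)=0$ for all $n\ge1$. Consequently $\tau(y)_i=h(S^iy)$, and $\tau(y)_i>0$ forces $\tau(y)_j=1$ for all $j<i$. Thus $\tau$ is continuous, and (i) and (ii) hold. Every point of $X_h$ lies on a continuous cross section of $\phi_h$, so $\phi_h$ is open. A point outside $K$ has two preimages. A point of the nonempty invariant set $\bigcap_{n\ge1}S^nK$ has only one.
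\end{proof}

\begin{prop}\label{prop:ex2}
If $Y$ does not satisfy {\rm(N)}, then for some $h$ the map $\phi_h$ is a $2$-to-$1$ right closing homomorphism which is not open.
\end{prop}
\begin{proof}
Let $Z\ne Y$ be an isolated closed invariant set containing every $\alpha(y)$. Let $C\subset Y\setminus Z$ be a compact set meeting every orbit outside $Z$. Choose $h$ equal to $0$ on an open set $O\supset C$ and to $1$ on a neighborhood of $Z$. The closure $L$ of $\{h<1\}$ is disjoint from $Z$. Since $\alpha(y)\subset Z$, we have $S^iy\notin L$, and hence $\tau(y)_i=1$, for all sufficiently negative $i$. So (ii) holds and each fiber has two points.

Finitely many of the sets $S^nO$, $n\in\Z$, cover $L$. Hence there is $m$ such that
\begin{equation}\label{eq:merge}
S^iy\in L\quad\Longrightarrow\quad\tau(y)_j=0\text{ for all }j\ge i+m.
\end{equation}
To prove (i), let $y^{(k)}\to y$. Let $i_k$ be the least $i$ with $S^iy^{(k)}\in L$, or $+\infty$ if there is none. After passing to a subsequence, either $i_k\to-\infty$, or $i_k\ge l$ for all $k$ and some $l\in\Z$. In the first case $\tau(y^{(k)})\to\mathbf 0$ by \eqref{eq:merge}. In the second case $h(S^ny^{(k)})=1$ for all $n<l$, and the same holds for $y$ by continuity. Each infimum defining $\tau$ at these points is then a minimum over a fixed finite set of $n$, so $\tau(y^{(k)})\to\tau(y)$. Thus $X_h$ is closed.

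For $y\in C$ we have $\tau(y)_i=0$ for all $i\ge0$, so the two preimages of $y$ are right asymptotic. The fibers are not separated, and $\phi_h$ is not open by Lemma \ref{lem:cover}.
\end{proof}

\section{Main Theorems}\label{sec:main}

The results so far give the answer for an arbitrary system.

\begin{thm}\label{thm:general}
Let $(Y,S)$ be a system.
\begin{enumerate}
\item Every open constant-to-one homomorphism to $Y$ is right and left closing.
\item Every open right closing homomorphism to $Y$ is constant-to-one if and only if $Y$ is chain transitive.
\item Every constant-to-one right closing homomorphism to $Y$ is open if and only if $Y$ satisfies {\rm(N)}.
\end{enumerate}
If $Y$ is expansive (a shift space, resp.), then {\rm(2)} and {\rm(3)} remain true when only expansive domains (shift spaces, resp.) are allowed.
\end{thm}
\begin{proof}
Part (1) follows from Lemma \ref{lem:cover}, part (2) from Propositions \ref{prop:open} and \ref{prop:ex1}, and part (3) from Propositions \ref{prop:cto} and \ref{prop:ex2}. The last statement follows from the remarks preceding Proposition \ref{prop:ex1}.
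\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Reversing the order of the coordinates exchanges right and left closing. It preserves all the other properties in the statement, so we may assume that (3) refers to right closing. Theorem \ref{thm:general} shows that (1) and (2) imply (3), and it gives (a). Together with Lemma \ref{lem:rec} (3) it gives (b). So all three implications hold exactly when $Y$ is nonwandering and chain transitive. By Lemma \ref{lem:rec} (2), this means that $Y$ is nonwandering and indecomposable.

Suppose that two of the conditions hold. Then $\phi$ is right closing, and it is open or constant-to-one, so Proposition \ref{prop:sft} applies. If $Y$ is nonwandering, then $\phi$ is open by (b). Its fibers are finite by Lemma \ref{lem:count}, so $X$ is nonwandering by Lemma \ref{lem:nw}.
\end{proof}

Theorem \ref{thm:general} and Lemma \ref{lem:rec} also give the following, in any topological dimension.

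\begin{cor}\label{cor:exp}
Let $\phi$ be a homomorphism from an expansive system to a nonwandering indecomposable system. If $\phi$ has two of the properties open, constant-to-one, and injective on each class of left asymptotic points, then it has all three.
\end{cor}

We turn to shift spaces over $\Z^r$, with the action $(\sigma^px)_q=x_{p+q}$. Such a shift is \emph{mixing} if any two nonempty open sets $U,V$ satisfy $U\cap\sigma^{-p}V\ne\emptyset$ for all but finitely many $p$. For a unit vector $v\in\R^r$, put
\[ H_v=\{q\in\Z^r:\ip qv<0\}. \]
A code is \emph{$v$-closing} if it identifies no two distinct points which agree on $H_v$. Directional closing was studied for two-dimensional cellular automata in \cite{DFW}. For a set $D$ of unit vectors, a code is \emph{$D$-closing} if it is $v$-closing for all $v\in D$. When $r=1$ and $D=\{1\}$, this means right closing.

The next lemma is a version, relative to a code, of the half-space arguments of Boyle and Lind \cite{BL}. Its convexity condition is the one found by Donoso, Maass and Petite \cite{DMP} for nonexpansive half-spaces.

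\begin{lem}\label{lem:dir}
Let $\phi:X\to Y$ be a code between $\Z^r$-shifts, and let $M$ be the set of unit vectors $v$ for which $\phi$ is not $v$-closing. If $0$ is not in the convex hull of $M$, then $\phi:(X,\sigma^u)\to(Y,\sigma^u)$ is right closing for some nonzero $u\in\Z^r$.
\end{lem}
\begin{proof}
First, $v\in M$ if and only if some pair in $R_\phi$ agrees on $H_v$ and differs at $0$. Indeed, given a pair of distinct points agreeing on $H_v$, choose sites of disagreement $p_k$ for which $\ip{p_k}v$ tends to its infimum over all such sites. Any limit of the translates of the pair by $\sigma^{p_k}$ is as required. Taking limits of such pairs shows that $M$ is closed. So its convex hull is compact, and there is a nonzero $u\in\Z^r$ with $\ip vu<0$ for all $v\in M$.

Let $B(a,b)$ be the closed Euclidean ball with center $a$ and radius $b$. We claim that there is an integer $N\ge1$ such that each pair in $R_\phi$ agreeing on $B(0,N)$ agrees on $B(tu,N+t/N)$ for all real $t\ge0$.

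Suppose not. For each $N$, take a pair violating the claim and the least $t>0$ for which $B(tu,N+t/N)$ contains a site $p$ of disagreement. Put $b=N+t/N$. Then $p=tu+bv_N$ for a unit vector $v_N$, and the pair agrees in the interior of the ball. The function $t'\mapsto|p-t'u|-N-t'/N$ is positive on $[0,t)$ and vanishes at $t$. Its derivative at $t$ is therefore at most $0$, which gives
\[ \ip{v_N}u\ge-1/N. \]
After translation by $\sigma^p$, the pair differs at $0$ and agrees at every $q$ with $|q+bv_N|<b$, that is, with $2b\ip q{v_N}+|q|^2<0$. Let $N\to\infty$ along a subsequence for which the translated pairs converge and $v_N\to v$. Since $b\ge N$, the limit pair agrees on $H_v$, and it differs at $0$. Thus $v\in M$ and $\ip vu\ge0$, a contradiction.

Finally, let $(x,x')\in R_\phi$, and suppose that $\sigma^{-nu}x$ and $\sigma^{-nu}x'$ agree on $B(0,N)$ for all $n\ge0$. By the claim with $t=n$, the points $x$ and $x'$ agree on $B(0,N+n/N)$ for all $n$. So $x=x'$, and \eqref{eq:closing} holds.
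\end{proof}

\begin{thm}\label{thm:multi}
For a set $D$ of unit vectors in $\R^r$, the following are equivalent.
\begin{enumerate}
\item Every code from a $\Z^r$-shift to a mixing $\Z^r$-shift which has two of the properties open, constant-to-one and $D$-closing has all three.
\item The origin is not in the convex hull of the unit vectors outside $D$.
\end{enumerate}
In this case, a code as in {\rm(1)} is $v$-closing for every unit vector $v$.
\end{thm}
\begin{proof}
An open constant-to-one code has separated fibers by Lemma \ref{lem:cover}. Two points agreeing on a half-space have arbitrarily close translates, so such a code is $v$-closing for every $v$.

Assume (2), and let $\phi:X\to Y$ be $D$-closing with $Y$ mixing. By Lemma \ref{lem:dir}, $\phi$ is right closing for some $\sigma^u$ with $u\ne0$. The system $(Y,\sigma^u)$ is nonwandering and indecomposable, because $Y$ is mixing. By Lemma \ref{lem:rec} and Theorem \ref{thm:general}, $\phi$ is open if and only if it is constant-to-one. This proves (1) and the last statement.

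If (2) fails, then $0$ is a convex combination of finitely many unit vectors outside $D$. Example \ref{ex:multi} below then shows that both implications involving $D$-closing fail.
\end{proof}

In particular, closing on a closed hemisphere of directions is enough. For $r\ge2$, closing on an open hemisphere is not.

\section{Examples}\label{sec:examples}

The first three examples concern the hypotheses of Theorems \ref{thm:main} and \ref{thm:general}. The fourth completes the proof of Theorem \ref{thm:multi}.

\begin{exam}\label{ex:one}
Suppose that all orbits of a system converge to the same fixed point in both time directions. A trap would contain this point in its interior, hence would meet every backward orbit, and hence would be the whole space. So such a system is chain transitive.

This applies to the orbit closure $Y$ of $0^\infty.10^\infty$. Thus every open closing code to $Y$ is constant-to-one. But $Y$ is not nonwandering. Let $X$ be the union of the orbit closures of $a^\infty.ca^\infty$ and $b^\infty.c'a^\infty$. The code $a,b\mapsto0$, $c,c'\mapsto1$ from $X$ to $Y$ is $2$-to-$1$ and right closing. It is not left closing, hence not open. On the other hand, a shift consisting of two fixed points is nonwandering and not chain transitive. So neither of the classes in Theorem \ref{thm:main} (a) and (b) contains the other.
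\end{exam}

\begin{exam}
For general systems, (N) is strictly weaker than the nonwandering property. Let $S(z)=z+1$ on the Riemann sphere $Y$. This system is not nonwandering, and it is chain transitive by Example \ref{ex:one}. Let $Z\ne Y$ be a closed invariant set containing $\infty$. The imaginary parts of the points of $Y\setminus Z$ form a nonempty open subset of $\R$. If $Z$ were isolated, this subset would also be compact, which is impossible. So (N) holds, and all three implications are valid over $Y$. On the circle $\R\cup\{\infty\}$ the same map violates (N), since $\{\infty\}$ is isolated there.
\end{exam}

\begin{exam}
Corollary \ref{cor:exp} fails without expansiveness, which is why \eqref{eq:closing} involves a uniform constant. Give $[-1,1]$ and $[0,1]$ the identity maps, and let $\phi(x)=|x|$. The range is nonwandering and indecomposable, $\phi$ is open, and no two distinct points are asymptotic. Yet $\phi$ is not constant-to-one.
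\end{exam}

\begin{exam}\label{ex:multi}
Let $v_1,\dots,v_k$ be unit vectors in $\R^r$ whose convex hull contains $0$. We construct a mixing $\Z^r$-shift $Y$ and two codes onto it which are $v$-closing for all $v\notin\{v_1,\dots,v_k\}$. One is open and not constant-to-one. The other is $2$-to-$1$ and not open.

Put $f(p)=\max_i\ip p{v_i}$, so that $0\le f(p)\le|p|$. For $n\ge1$ let
\[ P_n=\{p\in\Z^r:f(p)+|p|/n\le n\}. \]
This set is finite and contains all $p\in\Z^r$ with $|p|\le n/2$. Call a translate of some $P_n$ a \emph{hole}. Let $Y_0$ consist of the points of $\{0,1\}^{\Z^r}$ whose zero set is a union of finitely many holes at mutual distances $>1$, and let $Y$ be its closure. Given two points of $Y_0$, the holes of the first together with any sufficiently distant translate of the holes of the second define a point of $Y_0$. Hence $Y$ is mixing. The zero point $\mathbf 0$ is a limit of nonzero points of $Y_0$.

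We claim that if $y\in Y\setminus\{\mathbf 0\}$ vanishes on $H_v$, then $v$ is one of the $v_i$. Choose $y^{(j)}\in Y_0$ converging to $y$, and a site $p$ with $y_p=1$. Any two sites of $H_v$ are joined by a path of unit steps in $H_v$: move both far enough along a coordinate direction which decreases $\ip\cdot v$, and then join them. A path of zeros of $y^{(j)}$ stays in one hole. So, for large $j$, the hole $Q_j=g_j+P_{n_j}$ of $y^{(j)}$ containing a fixed site of $H_v$ contains any given site of $H_v$. In particular $n_j\to\infty$.

For large $j$ we also have $p\notin Q_j$. After passing to a subsequence, there is a single $i$ with
\[ \ip{p-g_j}{v_i}+|p-g_j|/n_j>n_j\quad\text{for all } j. \]
Suppose $v\ne v_i$. The open cone $\{q\in\R^r:\ip q{v_i}>0>\ip qv\}$ contains $v_i-v$, so it contains some $q\in\Z^r$ with $p+q\in H_v$. For large $j$ we have $\ip q{v_i}\ge|q|/n_j$, and therefore
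\[ f(p+q-g_j)+\frac{|p+q-g_j|}{n_j}\ \ge\ \ip{p-g_j}{v_i}+\frac{|p-g_j|}{n_j}+\ip q{v_i}-\frac{|q|}{n_j}\ >\ n_j. \]
So $p+q\notin Q_j$ for all large $j$, although $p+q\in H_v$. This proves the claim.

Now let $X=Y\cup(-Y)\subset\{-1,0,1\}^{\Z^r}$, and let $\phi:X\to Y$ take absolute values. The fiber over $y$ is $\{y,-y\}$, and these points agree exactly on the zero set of $y$. By the claim, $\phi$ is $v$-closing for all $v\notin\{v_1,\dots,v_k\}$. It is open, because the continuous cross sections $y\mapsto\pm y$ cover $X$. It is not constant-to-one, because $\mathbf 0$ has one preimage and all other points have two.

Finally, adjoin to $X$ a fixed point on a new symbol, and send that symbol to $0$. The resulting code is $2$-to-$1$ and is closing in the same directions. It maps an isolated point to $\mathbf 0$, which is not an isolated point of $Y$, so it is not open.
\end{exam}

\begin{thebibliography}{99}

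\bibitem{AJ} D. Ahmadi Dastjerdi and S. Jangjooye Shaldehi, \emph{On semi-open codes and bi-continuing almost everywhere codes}, arXiv:1505.00395.

\bibitem{Bla} F. Blanchard, \emph{Extensions \`a fibre constante}, Ergodic Theory Dynam. Systems \textbf{11} (1991), 7--17.

\bibitem{BH} F. Blanchard and G. Hansel, \emph{Sofic constant-to-one extensions of subshifts of finite type}, Proc. Amer. Math. Soc. \textbf{112} (1991), 259--265.

\bibitem{BL} M. Boyle and D. Lind, \emph{Expansive subdynamics}, Trans. Amer. Math. Soc. \textbf{349} (1997), 55--102.

\bibitem{Con} C. Conley, \emph{Isolated Invariant Sets and the Morse Index}, CBMS Regional Conference Series in Mathematics 38, Amer. Math. Soc., 1978.

\bibitem{CK} E. M. Coven and M. Keane, \emph{Every compact metric space that supports a positively expansive homeomorphism is finite}, arXiv:math/0608257.

\bibitem{DFW} A. Dennunzio, E. Formenti and M. Weiss, \emph{2D cellular automata: dynamics and undecidability}, arXiv:0906.0857.

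\bibitem{DMP} S. Donoso, A. Maass and S. Petite, \emph{A geometric framework for asymptoticity and expansivity in topological dynamics}, arXiv:2210.00115.

\bibitem{Hed} G. A. Hedlund, \emph{Endomorphisms and automorphisms of the shift dynamical system}, Math. Systems Theory \textbf{3} (1969), 320--375.

\bibitem{JS} S. Jangjooye Shaldehi, \emph{Bi-closing words}, Mat. Vesnik \textbf{76} (2024), 5--14.

\bibitem{Jun} U. Jung, \emph{Open maps between shift spaces}, Ergodic Theory Dynam. Systems \textbf{29} (2009), 1257--1272. Numbering as in arXiv:0810.4627.

\bibitem{LM} D. Lind and B. Marcus, \emph{An Introduction to Symbolic Dynamics and Coding}, Cambridge University Press, 1995.

\bibitem{Nas} M. Nasu, \emph{Constant-to-one and onto global maps of homomorphisms between strongly connected graphs}, Ergodic Theory Dynam. Systems \textbf{3} (1983), 387--413.

\end{thebibliography}

\end{document}
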